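# Model-Independent Determination of the Optimal $e^+e^-$ Beam Polarization for Gauge Boson Searches

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the beam polarization, and the sharing of luminosity, that maximize the indirect reach of an $e^+e^-$ collider for an arbitrary extra neutral gauge boson. Both the magnitudes and the directions of the beam polarizations are left free. We prove that the data of any longitudinally polarized run plan can be reproduced from data taken at the two maximal opposite-sign settings, for every model and mass. We then prove that, at leading order in the deviation, transverse and tilted polarizations cannot improve on these two settings. For muon pairs this holds for all real vector contact couplings, all degrees of polarization and all $\sqrt s\ge 250$ GeV. The optimal plan and its discovery limit follow in closed form, with or without a normalization error. Equal sharing between the two settings secures 84% of the best possible reach for every model at once, and this guarantee is essentially the largest possible.

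---

An extra neutral gauge boson $Z'$ that is too heavy to be produced can still reveal itself in $e^+e^-\to f\bar f$ by interfering with the standard model (SM) amplitudes. The size of the effect depends on the spins of the beams, which the experimenter controls. Bagneid [1] scanned the longitudinal polarizations for five models, using the muon-pair cross section and two asymmetries. In each case the best choice was one of the two maximal opposite-sign sets, called $P$ and $R$. He cautioned that this need not extend to other models.

Other studies use the binned angular distribution [2] or several final states [3]. At a given polarization, optimal observables [4] extract all the available information, and Gulov and Moroz [5] applied them to $Z'$ searches. Luminosity sharing has been optimized numerically for Higgs fits [6], and the control of systematic errors by polarization reversal is studied in [7]. The closest work on spin directions is that of Diehl, Nachtmann and Nagel [8]. For $W$ pairs they found numerically that purely transverse beams are inferior to longitudinal ones for the real parts of the couplings, and they left intermediate directions open. Recent work treats transverse beams and quantum Fisher information in fermion-pair production [9]. We are not aware of a proof of optimality over all spin directions and luminosity sharings. We give one here for fermion pairs, and then solve the remaining optimization for every $Z'$.

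Let the polarization vectors of the electron and positron beams have lengths at most $a$ and $b$, where $0<a\le1$ and $0\le b\le1$. We denote their longitudinal components by $\lambda_\mp$ and their transverse magnitudes by $p_\mp$, so that

$$\lambda_-^2+p_-^2\le a^2,\qquad \lambda_+^2+p_+^2\le b^2. \tag{1}$$

The sets $P$ and $R$ are $(\lambda_+,\lambda_-)=(b,-a)$ and $(-b,a)$. As in [1], we put $\lambda_1=1-\lambda_+\lambda_-$ and $\lambda_2=\lambda_+-\lambda_-$. We also define

$$w_{\ell,r}=\frac{\lambda_1\pm\lambda_2}{4},\qquad \tau=\frac{p_+p_-}{4},\qquad \Pi=\frac{a+b}{1+ab}. \tag{2}$$

Here $w_\ell$ and $w_r$ are the weights of $e^-_Le^+_R$ and $e^-_Re^+_L$ collisions. A *run plan* divides a total luminosity $\mathcal L$ into parts $\mathcal L_i$, each collected at a setting allowed by (1). The *$PR$ plan with share $x$* collects $x\mathcal L$ at $P$ and $(1-x)\mathcal L$ at $R$.

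For a massless fermion $f\ne e,\nu_e$, the Born helicity amplitudes with widths neglected are $G_{ij}+\delta G_{ij}$, $i,j=L,R$, where

$$G_{ij}=-Q_f+\frac{z_i^ez_j^f}{x_w(1-x_w)}\frac{s}{s-M_Z^2},\qquad \delta G_{ij}=\frac{g_i^eg_j^f}{4\pi\alpha}\frac{s}{s-M^2}. \tag{3}$$

In these expressions $x_w=\sin^2\vartheta_W$, $z_L=T_3-Qx_w$ and $z_R=-Qx_w$, while $g_{L,R}$ and $M$ are the couplings and mass of the $Z'$. We write $(A,B,C,D)=(G_{LL},G_{LR},G_{RL},G_{RR})$. With $c=\cos\vartheta$, $u=1+c$ and $v=1-c$, it is convenient to combine the two final helicities into complex numbers,

$$\ell=Au+iBv,\qquad r=Cv+iDu .$$

The standard polarized cross section [10] then reads

$$d\sigma=\frac{3\sigma_0}{8}\,n\,dc\,\frac{d\varphi}{2\pi},\qquad n=w_\ell|\ell|^2+w_r|r|^2+2\tau\,{\rm Re}(\ell\bar r)\cos\Phi, \tag{4}$$

where $\sigma_0=4\pi\alpha^2N_c/3s$ and $\Phi=2\varphi+{\rm const}$.

Let $\delta n$ be the change of $n$ to first order in $\delta G$. Our figure of merit is

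$$\chi^2=\sum_i\mathcal L_iI_i,\qquad I=\frac{3\sigma_0}{8}\int dc\left\langle\frac{(\delta n)^2}{n}\right\rangle_\varphi . \tag{5}$$

By the Cauchy–Schwarz inequality, no weighted event count has a larger squared ratio of signal to statistical error, and the weight $\delta n/n$ attains it [4,5]. Thus (5) bounds the $\chi^2$ of any collection of cross sections and asymmetries, provided their correlations are included. A left-right asymmetry needs data at reversed polarization, and we count that luminosity in $\mathcal L$.

To every setting we assign the number

$$x(\lambda)=\frac12\left(1+\frac{\lambda_2}{a+b}\right)\in[0,1], \tag{6}$$

and to every plan the average $x=\sum_i\mathcal L_i\,x(\lambda^{(i)})/\mathcal L$. Our first result concerns longitudinal beams. It relies neither on the Born approximation nor on the expansion in $\delta G$.

**(I)** *Suppose that the polarizations are known and that only opposite-helicity collisions contribute, so that $d\sigma=w_\ell\,d\sigma_\ell+w_r\,d\sigma_r$. Then the data of any longitudinal plan can be generated from those of the $PR$ plan with share $x$, by a random procedure that does not depend on $d\sigma_\ell$ or $d\sigma_r$.*

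To see this, define

$$y_{P,R}=\frac12\left(\frac{\lambda_1}{1+ab}\pm\frac{\lambda_2}{a+b}\right). \tag{7}$$

Equation (2) gives $d\sigma(\lambda)=y_P\,d\sigma_P+y_R\,d\sigma_R$. The coefficients are affine in each of $\lambda_\pm$, so their minima lie at the four corners of the allowed rectangle. There they take the values $0$, $1$, and

$$\frac{b(1-a^2)}{(1+ab)(a+b)},\qquad \frac{a(1-b^2)}{(1+ab)(a+b)} .$$

Hence $y_{P,R}\ge0$. Moreover,

$$x(\lambda)-y_P=1-x(\lambda)-y_R=\frac{ab+\lambda_+\lambda_-}{2(1+ab)}\equiv\Delta\ge0. \tag{8}$$

Now assign each event recorded at $P$ to run $i$ with probability $\mathcal L_iy_P^{(i)}/(x\mathcal L)$, and each event recorded at $R$ with probability $\mathcal L_iy_R^{(i)}/((1-x)\mathcal L)$. By (8), each family of probabilities sums to at most one. Unassigned events are discarded. Random splitting and merging of Poisson samples give independent Poisson samples, here with intensities $\mathcal L_i\,d\sigma(\lambda^{(i)})$. This proves (I).

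In Blackwell's terminology [11], the $PR$ plan is at least as informative as the original one: any test available to the original plan can be performed with the same size and power. The cross sections $d\sigma_{\ell,r}$ may include any $Z'$ mass, width and mixing, as well as detector response and a common normalization error. With statistical errors only, the $\chi^2$ of a $PR$ plan is linear in $x$, so $P$ alone or $R$ alone is optimal. The pattern observed in [1] therefore holds for every model.

This argument cannot handle transverse polarization, because the last term of (4) carries information that no longitudinal run contains. Our main result is that this information never repays the longitudinal polarization given up to obtain it. To state the result we need the function

$$h(\rho)=\frac38(1+\rho)\int_{-1}^1\frac{u^2v^2\,dc}{\rho u^2+v^2}=3(1+\rho)\int_0^\infty\frac{z^2\,dz}{(\rho+z^2)(1+z)^4}, \tag{9}$$

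where $z=v/u$. Partial fractions give

$$h(\rho)=1-\frac{12\rho}{(1+\rho)^2}+\frac{6\rho(\rho-1)\ln\rho-\frac{3\pi}{2}\sqrt\rho\,(1-6\rho+\rho^2)}{(1+\rho)^3}. \tag{10}$$

The first integral in (9) shows that $h$ is a convex function of $\rho/(1+\rho)$, symmetric about $1/2$. It therefore increases for $\rho\ge1$. From the SM amplitudes, assumed nonzero, we form

$$\xi=1-\max\left\{h\!\left(\frac{A^2}{B^2}\right),h\!\left(\frac{D^2}{C^2}\right)\right\},\qquad \mathcal A=\max\left\{\frac{|A^2-D^2|}{A^2+D^2},\frac{|B^2-C^2|}{B^2+C^2}\right\},$$

$$\zeta=\frac{\Pi^2(1-\mathcal A^2)}{1-\Pi^2\mathcal A^2},\qquad K=2\xi\zeta\sqrt{1-\mathcal A^2}. \tag{11}$$

**(II)** *If $K\ge ab$, then for every setting allowed by (1) and every real $(\delta A,\delta B,\delta C,\delta D)$,*

$$I\le x(\lambda)\,I_P+[1-x(\lambda)]\,I_R. \tag{12}$$

*For muon pairs the condition $K\ge ab$ holds for all $a$, $b$ and all $\sqrt s\ge250$ GeV.*

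The proof compares the gain from the azimuthal modulation with the margin $\Delta$ in (8). Both will be bounded in terms of

$$\mathcal Q=\frac{3\sigma_0}{8}\int4\left(|\delta\ell|^2+|\delta r|^2\right)dc=4\sigma_0\left(\delta A^2+\delta B^2+\delta C^2+\delta D^2\right). \tag{13}$$

We first isolate the azimuthal gain. Write $n=n_0(1+m\cos\Phi)$, with $n_0=w_\ell|\ell|^2+w_r|r|^2$, and put $q=\sqrt{1-m^2}$. Since $\langle\cos^2\Phi/(1+m\cos\Phi)\rangle=1/[q(1+q)]$, we have

$$\left\langle\frac{(\delta n)^2}{n}\right\rangle_\varphi=\frac{(\delta n_0)^2}{n_0}+E,\qquad E=\frac{n_0(\delta m)^2}{q(1+q)}. \tag{14}$$

The equality $|m|=1$ requires $ADu^2=BCv^2$, so it can occur only at an isolated angle, which does not affect the integrals. Because $n_0=y_Pn_P+y_Rn_R$ with $y_{P,R}\ge0$, the Cauchy–Schwarz inequality gives

$$\frac{(\delta n_0)^2}{n_0}\le y_P\frac{(\delta n_P)^2}{n_P}+y_R\frac{(\delta n_R)^2}{n_R}. \tag{15}$$

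If $\tau=0$, then $E=0$ and (12) follows from (8) and (15). Otherwise, (1) implies

$$16w_\ell w_r=\lambda_1^2-\lambda_2^2=(1-\lambda_+^2)(1-\lambda_-^2)\ge16\tau^2>0 .$$

We may then define $\kappa=\tau/\sqrt{w_\ell w_r}\le1$ and

$$\omega=\omega_1+i\omega_2=\ln\frac{\sqrt{w_\ell}\,\ell}{\sqrt{w_r}\,r},\qquad\text{so that}\qquad m=\kappa\,\frac{\cos\omega_2}{\cosh\omega_1}. \tag{16}$$

Differentiating and applying the Cauchy–Schwarz inequality, we find

$$(\delta m)^2=\frac{\kappa^2\left(\cos\omega_2\tanh\omega_1\,\delta\omega_1+\sin\omega_2\,\delta\omega_2\right)^2}{\cosh^2\omega_1}\le\frac{\kappa^2|\delta\omega|^2}{\cosh^2\omega_1}\left(1-\frac{\cos^2\omega_2}{\cosh^2\omega_1}\right). \tag{17}$$

The last bracket is at most $q^2$, and $q/(1+q)\le1/2$. In addition, $\cosh\omega_1=n_0/(2\sqrt{w_\ell w_r}\,|\ell||r|)$ and $\delta\omega=\delta\ell/\ell-\delta r/r$. Therefore

$$E\le\frac{2\tau^2|r\,\delta\ell-\ell\,\delta r|^2}{n_0}\le\frac{8\tau^2\left(|\delta\ell|^2+|\delta r|^2\right)}{\lambda_1+\lambda_2\mathcal A_c},\qquad \mathcal A_c=\frac{|\ell|^2-|r|^2}{|\ell|^2+|r|^2}. \tag{18}$$

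The second step uses $4n_0=(|\ell|^2+|r|^2)(\lambda_1+\lambda_2\mathcal A_c)$. The quantity $\mathcal A_c$ is a weighted mean of $(A^2-D^2)/(A^2+D^2)$ and $(B^2-C^2)/(B^2+C^2)$, so $|\mathcal A_c|\le\mathcal A$.

Three elementary inequalities now remove the dependence on the spin directions:

$$p_+p_-\le ab+\lambda_+\lambda_-,\qquad p_+p_-\le ab\sqrt{\lambda_1^2-\lambda_2^2},\qquad \lambda_1+\lambda_2\mathcal A_c\ge\sqrt{(1-\mathcal A^2)(\lambda_1^2-\lambda_2^2)}. \tag{19}$$

The first follows from (1) and the identity

$$(ab+\lambda_+\lambda_-)^2-(a^2-\lambda_-^2)(b^2-\lambda_+^2)=(a\lambda_++b\lambda_-)^2 .$$

The second follows from $a^2-\lambda_-^2\le a^2(1-\lambda_-^2)$ and its positron analogue. The third follows from

$$(\lambda_1+\lambda_2\mathcal A_c)^2-(1-\mathcal A_c^2)(\lambda_1^2-\lambda_2^2)=(\lambda_1\mathcal A_c+\lambda_2)^2 .$$

We bound $16\tau^2$ by the product of the first two inequalities, insert the third in (18), and integrate:

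$$\frac{3\sigma_0}{8}\int E\,dc\le\frac{ab\,(ab+\lambda_+\lambda_-)}{8\sqrt{1-\mathcal A^2}}\,\mathcal Q. \tag{20}$$

Next we bound $I_P+I_R$ from below. For the pure helicity rate $n_\ell=|\ell|^2$, Lagrange's identity gives

$$\frac{(\delta n_\ell)^2}{n_\ell}=4|\delta\ell|^2-\frac{4u^2v^2(A\,\delta B-B\,\delta A)^2}{A^2u^2+B^2v^2}, \tag{21}$$

and similarly for $n_r=|r|^2$. Put $W=(\delta n_\ell)^2/n_\ell+(\delta n_r)^2/n_r$. Using (9), the inequality $(A\,\delta B-B\,\delta A)^2\le(A^2+B^2)(\delta A^2+\delta B^2)$, and its analogue for $D$ and $C$, we obtain

$$\frac{3\sigma_0}{8}\int W\,dc\ge\xi\,\mathcal Q. \tag{22}$$

The actual beams give $n_P=wn_\ell+\bar wn_r$ and $n_R=\bar wn_\ell+wn_r$, where $w,\bar w=(1+ab)(1\pm\Pi)/4$. With $e_\ell=\delta n_\ell/n_\ell$ and $e_r=\delta n_r/n_r$,

$$\frac{(\delta n_P)^2}{n_P}+\frac{(\delta n_R)^2}{n_R}=(w+\bar w)\left[W-\frac{w\bar w\,(n_\ell+n_r)}{n_Pn_R}\,n_\ell n_r(e_\ell-e_r)^2\right]. \tag{23}$$

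Here $n_\ell n_r(e_\ell-e_r)^2\le(n_\ell+n_r)W$, and

$$\frac{w\bar w\,(n_\ell+n_r)^2}{n_Pn_R}=\frac{1-\Pi^2}{1-\Pi^2\mathcal A_c^2}\le1-\zeta .$$

The square bracket in (23) is thus at least $\zeta W$. Together with (22), this gives

$$I_P+I_R\ge\tfrac12(1+ab)\,\xi\zeta\,\mathcal Q. \tag{24}$$

Finally, combining (8), (14), (15), (20) and (24), we arrive at

$$x(\lambda)I_P+[1-x(\lambda)]I_R-I\ \ge\ \frac{(ab+\lambda_+\lambda_-)(K-ab)}{8\sqrt{1-\mathcal A^2}}\,\mathcal Q, \tag{25}$$

which proves (12).

It remains to check the condition for muons. All numbers in this paper are direct evaluations of the formulas, with $x_w=0.231$ and $M_Z=91.188$ GeV. Since $(a+b)^2\ge4ab\ge ab(1+ab)^2$, we have $\Pi^2\ge ab$. It therefore suffices that

$$2\xi(1-\mathcal A^2)^{3/2}\ge1. \tag{26}$$

With $k=s/(s-M_Z^2)$, the amplitudes are $A=1+0.4073k$, $D=1+0.3004k$ and $B=C=1-0.3498k$. Both $A/B$ and $A/D$ increase with $k$, so the least favorable energy is the lowest one. At 250 GeV, $A^2/B^2=6.072$, $\xi=0.562$ and $\mathcal A=0.087$. The left side of (26) is then $1.11$, and (II) is proved.

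The result tolerates an angular cut $|c|\le c_0$. The pointwise inequalities are unchanged, and $h$ in the definition of $\xi$ is at most multiplied by $4/(3c_0+c_0^3)$. For $c_0=0.95$ the left side of (26) is still above $1.04$.

Table 1 shows that $K\ge ab$ also holds for light quark pairs, including $c$ and $b$ in the massless limit, at $\sqrt s=500$ GeV and $(a,b)=(0.8,0.6)$. This assumes ideal flavor and charge identification. Since $x(\lambda)$ is the same in every channel, (12) extends to their combination.

Some condition on the SM amplitudes is indispensable. If $B$ and $C$ vanished, a shift $\delta B$ would be invisible to longitudinal beams at first order, but it would enter the azimuthal term through $D\,\delta B$.

We can now find the best plan for any $Z'$ in the muon channel, with lepton-universal couplings $g_L$ and $g_R$ and full acceptance. Define

$$U_{P,R}=\frac{(1\pm\Pi)A^2+(1\mp\Pi)D^2}{2},\qquad U'_{P,R}=\frac{(1\pm\Pi)Ag_L^2+(1\mp\Pi)Dg_R^2}{2},$$

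together with $V=B^2$, $V'=Bg_Lg_R$, $S_j=U_j+V$ and $T_j=U_j'+V'$ for $j=P,R$. Then $n_j=\frac12(1+ab)(U_ju^2+Vv^2)$. Applying (21) and (9) to this rate, we find for the $PR$ plan

$$\chi^2=\frac{(1+ab)\,\mathcal Ls}{6\pi(M^2-s)^2}\,F(x),\qquad F(x)=xF_P+(1-x)F_R, \tag{27}$$

$$F_j=\frac{T_j^2}{S_j}+\left[1-h\!\left(\frac{U_j}{V}\right)\right]\frac{(VU_j'-U_jV')^2}{U_jVS_j}. \tag{28}$$

The first term of (28) comes from the total rate and the second from the angular shape. Summing (12) over the runs of a plan gives our third result.

**(III)** *For $\sqrt s\ge250$ GeV and statistical errors only, the largest discovery limit at threshold $\chi_c^2$, over all run plans and all observables of the muon angular distribution, is*

$$M_d^2=s+\left[\frac{(1+ab)\,\mathcal Ls}{6\pi\chi_c^2}\max(F_P,F_R)\right]^{1/2}. \tag{29}$$

*It is attained by running at the set with the larger $F_j$.*

This fixes the optimal coefficient in the familiar $(\mathcal Ls)^{1/4}$ law [12]. For the parameters of [1], $\sqrt s=500$ GeV and $(a,b)=(0.8,0.6)$, we have $U_P=2.0121$, $U_R=1.7262$ and $V=0.40725$. The corresponding values of $h$ are $0.4217$ and $0.4103$. With $t=g_R/g_L$,

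$$F_P/g_L^4=0.8831+0.3076\,t+0.6945\,t^2+0.0079\,t^3+0.0006\,t^4,$$

$$F_R/g_L^4=0.0008+0.0094\,t+0.7203\,t^2+0.3131\,t^3+0.8684\,t^4. \tag{30}$$

Their difference factorizes as

$$(F_P-F_R)/g_L^4\simeq(0.9956-t)(0.9985+t)(0.868\,t^2+0.303\,t+0.887). \tag{31}$$

The quadratic factor is positive, so $P$ is the better set precisely when $-0.9985<t<0.9956$. To within half a percent, one should choose the electron helicity to which the $Z'$ couples more strongly. Table 2 lists five standard models, with couplings taken from [5]. For $\chi$, $\psi$, $\eta$ and $LR$ the rule selects $P$, $R$, $R$ and $R$, as found in [1]. The $\psi$ model is practically a tie.

The choice changes when the luminosity has a relative error $\varepsilon$ common to all runs. Such an error acts as a real shift $\delta G\propto G$. Inequality (12) holds for every real shift, so it survives minimization over this nuisance parameter, and $PR$ plans remain optimal. In (28) the shift amounts to $U_j'\to U_j'-\nu U_j$ and $V'\to V'-\nu V$, which leaves the shape term unchanged. Equation (27) therefore holds with

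$$F(x)=\min_\nu\left[xH_P(\nu)+(1-x)H_R(\nu)+\beta\nu^2\right], \tag{32}$$

$$H_j(\nu)=F_j-2T_j\nu+S_j\nu^2,\qquad \beta=\frac{2}{(1+ab)\,\mathcal L\sigma_0\varepsilon^2}.$$

The minimum occurs at

$$\nu_x=\frac{xT_P+(1-x)T_R}{xS_P+(1-x)S_R+\beta}. \tag{33}$$

Being a minimum of affine functions of $x$, $F$ is concave, and its derivative is $F'(x)=H_P(\nu_x)-H_R(\nu_x)$. Setting this derivative to zero and solving (33) for $x$ gives the last result.

**(IV)** *With a common normalization error, the optimal plan is $P$ alone if $F'(1)\ge0$, and $R$ alone if $F'(0)\le0$. Otherwise, let $\nu_*$ be the root of the quadratic equation $H_P=H_R$ that lies between $\nu_0$ and $\nu_1$. The optimal share and the resulting figure of merit are*

$$x_*=\frac{(S_R+\beta)\nu_*-T_R}{T_P-T_R-(S_P-S_R)\nu_*},\qquad F(x_*)=H_R(\nu_*)+\beta\nu_*^2. \tag{34}$$

*In this last case the mixed plan is strictly better than any single setting.*

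For the final assertion, note that $F(x_*)$ exceeds $F(0)$ and $F(1)$. Any other single setting has $ab+\lambda_+\lambda_->0$ or is a mixture of $P$ and $R$ with the labels erased. The first possibility makes (25) strict, because $K>ab$ for muons when $ab>0$. In the second, (15) is strict unless the relative shifts $\delta n_P/n_P$ and $\delta n_R/n_R$ coincide at every angle. That would require $\delta G\propto G$, which is impossible here because $\delta A\,\delta D=\delta B^2$ while $AD\ne B^2$.

Table 2 gives the outcome for $\mathcal L=0.5$ ab$^{-1}$ and $\varepsilon=0.5\%$. We measure the reach by $(M_d^2-s)^{1/2}\propto F^{1/4}$. For the $\chi$, $\eta$ and $I$ models, the mixed plan raises the reach by 15%, 13% and 10% over the better of $P$ and $R$, even when that set is analyzed with optimal observables.

In practice the model is not known before the run. Since $F$ is concave and nonnegative, $F(\frac12)\ge\frac12\max_xF(x)$ for every $Z'$ and every $\varepsilon$. Equal sharing therefore always secures at least $2^{-1/4}=84\%$ of the reach of the best plan designed for the true model. For the five models of Table 2 at $\varepsilon=0.5\%$, it secures more than 96%.

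No plan can offer an appreciably better general guarantee. Take $\varepsilon=0$ and the two models $g_R=0$ and $g_L=0$. By (12) and (30), any plan achieves at most the fractions $x+0.0009(1-x)$ and $1-x+0.0007x$ of their respective optimal $\chi^2$. These add up to less than $1.001$, so one of them is below $0.5005$. By contrast, $P$ alone or $R$ alone retains less than 18% of the reach for one of these two models.

The assumptions limit the scope of these results. Statements (II)–(IV) hold in the Born approximation, for real shifts, at first order in $\delta G$, and with final spins unobserved. They do not cover absorptive or chirality-flipping interactions, for which transverse beams are known to be useful [10]. We have also taken the polarizations as known. Same-sign runs can still be valuable for calibrating them [7], and we have not optimized that use.

In conclusion, we have solved the choice of beam polarization for indirect $Z'$ searches in muon pairs without reference to a particular model. The two maximal opposite-sign settings reproduce every other longitudinal plan exactly. At leading order they also do at least as well as every transverse or tilted configuration. With statistical errors only, a single set is optimal, and Eq. (28) identifies it. With a normalization error the optimum can be a mixture, given by Eq. (34). When the model is unknown, equal sharing is essentially the best guaranteed strategy and loses at most 16% of the reach.

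# Table Captions

Table 1: The SM amplitudes and the quantities of Eq. (11) at full acceptance. $K$ is evaluated for $(a,b)=(0.8,0.6)$, where (II) requires $K\ge0.48$.

Table 2: Figures of merit in units of $g_L^4$, at $\sqrt s=500$ GeV and $(a,b)=(0.8,0.6)$. The rows $F_P$ and $F_R$ include statistical errors only. The rows below them use Eq. (32) with $\mathcal L=0.5$ ab$^{-1}$, $\varepsilon=0.5\%$ and $\alpha=1/128$, for which $\beta=0.2715$. The last row compares the optimal plan with the better of $P$ and $R$.

| Final state | $\sqrt s$ (GeV) | $A$ | $B$ | $C$ | $D$ | $\xi$ | $\mathcal A$ | $K$ |
|---|---|---|---|---|---|---|---|---|
| $\mu$ | 250 | 1.470 | 0.597 | 0.597 | 1.346 | 0.562 | 0.087 | 1.00 |
| $\mu$ | 500 | 1.421 | 0.638 | 0.638 | 1.311 | 0.578 | 0.081 | 1.03 |
| $u,c$ | 500 | −1.209 | −0.425 | −0.201 | −0.874 | 0.452 | 0.634 | 0.58 |
| $d,s,b$ | 500 | 0.996 | 0.213 | −0.236 | 0.437 | 0.436 | 0.677 | 0.53 |

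Table 1

| Model | $\chi$ | $\psi$ | $\eta$ | $LR$ | $I$ |
|---|---|---|---|---|---|
| $t=g_R/g_L$ | 1/3 | −1 | 2 | −1.329 | 0 |
| $F_P$ | 1.063 | 1.263 | 4.349 | 1.684 | 0.883 |
| $F_R$ | 0.106 | 1.267 | 19.30 | 3.235 | 0.0008 |
| $F(1)$ | 0.112 | 1.036 | 1.433 | 1.552 | 0.172 |
| $F(0)$ | 0.042 | 1.077 | 2.183 | 2.369 | 0.0002 |
| $F(1/2)$ | 0.195 | 1.057 | 3.489 | 2.051 | 0.244 |
| $x_*$ | 0.56 | 0 | 0.43 | 0 | 0.63 |
| $F(x_*)$ | 0.197 | 1.077 | 3.521 | 2.369 | 0.253 |
| Gain in reach | 15% | 0 | 13% | 0 | 10% |

Table 2
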